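\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pD}{{}^pD}
\newcommand{\dem}{\noindent\underline{\bf Proof :} }
\newcommand{\rem}{\noindent\underline{\bf Remark :} }
\newcommand{\fin}{\begin{flushright}$\bullet$\end{flushright}}

\begin{document}

\title{Contact loci and the Barth--Larsen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\def\thefootnote{\relax}
\footnote{\hskip-0.6cm
{\it AMS mathematical classification\/}: 14M07, 14N05, 14N07, 32S60.}}

\begin{center}
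{\bf Abstract}
\end{center}

The contact locus of a hyperplane $H$ with a smooth variety $X\subset\p^N$ is
the set of points at which $H$ is tangent to $X$. Such loci govern Zak's
classification of Scorza varieties \cite{zak}, as well as Chaput's
construction of the corresponding Jordan algebras \cite{chaput}. In that
setting they are as simple as possible: a general hyperplane tangent to the
secant variety touches $X$ along a smooth quadric.

For an arbitrary $X$, much less is known. A general tangent hyperplane
touches $X$ along a linear space, whose dimension, when positive, has the
parity of $\dim X$ by a theorem of Landman (see \cite{ein}). For a special
hyperplane, the contact locus may be singular and reducible, and Zak's theorem
on tangencies only bounds its dimension. The main result of this article is
that such a locus nevertheless obeys a theorem of Barth--Larsen type, in a
range which depends only on how special the hyperplane is.

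\begin{theo}\label{main}
Let $X\subsetneq\p^N$ be a smooth irreducible non-degenerate complex projective
variety of dimension $n$. Let $H$ be a general member of an irreducible family
of hyperplanes of codimension $\kappa$ in $(\p^N)^*$, let $Z$ be its contact
locus with $X$, and let $z=\dim Z$. Then:
\begin{enumerate}
\item $H^k(Z,\Z)\simeq H^k(\p^z,\Z)$ for every $k\geq\kappa$.
\end{enumerate}
This is trivial when $2z<\kappa$. When $2z\geq\kappa$, we also have:
\begin{enumerate}\setcounter{enumi}{1}
\item $n-z$ is even.
\item For $k\geq n-1+\kappa-z$, the difference of Betti numbers
$b_k(X\cap H)-b_{k+2}(X)$ is $1$ if $k=n+z$, and $0$ otherwise.
\item The contact locus of any hyperplane close enough to $H$ has either
dimension $z$, or dimension less than $\kappa/2$.
\end{enumerate}
\end{theo}

There is no assumption on the codimension of $X$, nor on the singularities of
$Z$. The proof shows that the cohomology of a circle bundle over $Z$ is, in
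high degrees, a tensor square on which the exchange of the two factors acts
trivially. The theorem of Landman and the cohomological theorem of Barth and
Larsen are the two extreme cases of this argument.

In the last section I apply the result to any smooth variety whose secant
variety is not the whole space, with secant defect $\delta\geq2$. The locus
which replaces Zak's quadric was known to be smooth at its general points
\cite[Proposition 3.9]{cc}. I show that it is smooth in codimension less than
$\lfloor\delta/2\rfloor$, and that in its top $\delta-1$ degrees it has the
integral cohomology of a projective space. I do not settle the question of
Lazarsfeld and Van de Ven \cite{lv} whether $\delta$ is bounded, which
motivated this work.

\section{Contact loci and dual varieties}

This section fixes the notation and collects the classical results with which
theorem \ref{main} should be compared. Write $\p^N=\p V$, and let
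$\widehat T\subset V$ be the cone over a subvariety $T\subset\p V$. The variety
$X$ is always as in theorem \ref{main}, and $h$ is its hyperplane class. The
punctured cone $C=\widehat X-\{0\}$ is a complex manifold of dimension $n+1$.
Its tangent spaces $T_xC$ are viewed as subspaces of $V$.

\begin{defi}[Contact locus]
Let $H$ be a hyperplane, with equation $\xi\in V^*$. Its contact locus $Z$ is
the singular scheme of $X\cap H$. The points of $Z$ are the $[x]\in X$ such
that $\xi$ vanishes on $T_xC$.
\end{defi}

Thus $\widehat Z-\{0\}$ is the critical scheme of $\xi_{|C}$, and its Zariski
tangent space at a point is the kernel of the Hessian of $\xi_{|C}$. The
contact loci are also the fibres of the projection
$\pi:\mathcal N\to\p V^*$, where
$$\mathcal N=\{([x],[\xi])\in X\times\p V^*:\ \xi(T_xC)=0\}$$
is the conormal variety. It is smooth and projective of dimension $N-1$.

From now on $Y\subset\p V^*$ is an irreducible subvariety of codimension
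$\kappa$, and $H=[\xi]$ is a general point of $Y$. The following lemma is a
form of Bertini's theorem.

\begin{lemm}\label{span}
The set $Z$ is contained in a $\p^{\kappa-1}$. In particular $z<\kappa$.
\end{lemm}
\dem Let $[x]$ be a general point of a component of $Z$. By generic
smoothness, any tangent vector to $\widehat Y$ at $\xi$ is the derivative
$\xi'(0)$ of a curve $(x(t),\xi(t))$ through $(x,\xi)$ lying over
$\pi^{-1}(Y)$. We have $\langle\xi(t),x(t)\rangle=0$ and
$\langle\xi(t),x'(t)\rangle=0$, hence $\langle\xi'(0),x\rangle=0$. So $x$
belongs to the annihilator of $T_\xi\widehat Y$, which has dimension $\kappa$.
\fin

\begin{theo}[Barth \cite{barth}, Larsen \cite{larsen}]\label{bl}
If $T\subset\p^r$ is smooth and connected of dimension $z$, then
$H^i(\p^r,\Z)\to H^i(T,\Z)$ is bijective for $i\leq2z-r$. Dually,
$H^k(T,\Z)\simeq H^k(\p^z,\Z)$ for $k\geq r$.
\end{theo}

If $Z$ were smooth and connected, this and lemma \ref{span} would give the
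first point of theorem \ref{main} for $k\geq\kappa-1$. The content of that
point is that, at the cost of one degree, no hypothesis on $Z$ is needed.
Nothing of the kind holds for an arbitrary subvariety of $\p^{\kappa-1}$, as
the union of two hyperplanes shows.

\begin{theo}[Landman, see \cite{ein}, Theorem 2.4]
If the dual variety $X^*$ has codimension $z+1$ with $z>0$, then $n-z$ is even.
\end{theo}

This is the second point of theorem \ref{main} for $Y=X^*$, since then
$Z=\p^z$ and $\kappa=z+1$. As for the third point, it is classical that the
singularities of $X\cap H$ do not affect its Betti numbers in degrees greater
than $n+z$; see \cite{mpt} for this, and for bounds in lower degrees, in the
case of hypersurfaces of projective space. What is new is the exact value in
degrees $n-1+\kappa-z$ to $n+z$.

\section{Identifying the cohomology of the contact locus}

In this section I prove the first two points of theorem \ref{main}, using two
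results on constructible sheaves. Coefficients are taken in an arbitrary field
$\F$, and all spaces carry the classical topology. A bounded algebraically
constructible complex $K$ belongs to $\pD^{\leq m}$ if
$\dim\operatorname{supp}\mathcal H^i(K)\leq m-i$ for all $i$.

\begin{theo}[Artin, see \cite{bbd}, 4.1.1 and \cite{dimca}, \S5.2]\label{artin}
If $f$ is an affine morphism of complex varieties, then $Rf_*$ preserves
$\pD^{\leq m}$.
\end{theo}

The Fourier--Sato transform of a $\C^*$-equivariant constructible complex $K$
on $V$ is a constructible complex $K^\wedge$ on $V^*$, with stalks
$$(K^\wedge)_\xi=R\Gamma_c(\{p\in V:\ \re\xi(p)\leq0\},K).$$

\begin{theo}[see \cite{brylinski} and \cite{ks}, 10.3.18]\label{fourier}
If $K\in\pD^{\leq m}$, then $K^\wedge\in\pD^{\leq m+\dim V}$.
\end{theo}

Since $\widehat Y$ has codimension $\kappa$ in $V^*$, it follows that for such
a $K$ and for $\xi$ general in $\widehat Y$,
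\begin{equation}\label{annul}
H^i\big((K^\wedge)_\xi\big)=0\qquad\text{when } i>m+\kappa.
\end{equation}

These theorems will be applied to the addition map $C\times C\to V$. Passing to
the product of two cones is an idea from Deligne's proof of the connectedness
theorem, from which Fulton and Lazarsfeld deduce theorem \ref{bl} (see
\cite{fl}). The link between the Fourier transform and projective duality is
taken from \cite{brylinski}.

Fix a Hermitian norm on $V$, with unit sphere $\mathbb S$. Let
$Z^\circ=\widehat Z\cap\mathbb S$, which is a circle bundle over $Z$, and set
$$C^-=\{x\in C:\ \re\xi(x)\leq0\},\qquad M^i=H^i_c(C^-,\F).$$
I call \emph{exchange} the involution
$u\otimes v\mapsto(-1)^{\deg u\deg v}\,v\otimes u$ of the graded space
$M\otimes M$. Everything rests on the following proposition.

\begin{prop}\label{carre}
There are linear maps
$$\partial:H^k(Z^\circ,\F)\longrightarrow(M\otimes M)^{k+2n+3}$$
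whose images are fixed pointwise by the exchange. They are surjective for
$k\geq\kappa$ and bijective for $k>\kappa$.
\end{prop}

To prove it, we must understand the fibres of the addition map at infinity. On
$V\times V$, use the coordinates $(p,u)$ defined by
$$x=p/2+u,\qquad y=p/2-u,$$
so that the addition map is $a(p,u)=p$. Let $\overline V=V\sqcup\mathbb S$ be
the closed ball obtained by adding to $V$ one point at the end of each real
half-line. Near its boundary we write $u=s/r$, with $s\in\mathbb S$ and
$r\geq0$. Put $W=C\times C\subset V\times\overline V$ and
$$\Lambda=\{(p,s)\in V\times\mathbb S:\ s\in C,\ p\in T_sC\}.$$

\begin{lemm}\label{bord}
In a neighbourhood of $V\times\mathbb S$, the closure of $W$ is $W\cup\Lambda$,
and it is a manifold with boundary $\Lambda$.
\end{lemm}
\dem Near a point $(p_0,s_0)\in V\times\mathbb S$, the vectors $x$ and $y$ are
non-zero, and $W$ is given by the conditions $r>0$ and $s\pm rp/2\in C$. So $W$
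is empty near this point unless $s_0\in C$. In that case let $g$ be a
holomorphic submersion to $\C^{N-n}$ defining $C$ near $s_0$. The equations of
$W$ can be written
$$g(s+rp/2)+g(s-rp/2)=0,\qquad\frac{g(s+rp/2)-g(s-rp/2)}{r}=0.$$
The left-hand sides extend smoothly to $r=0$, where they become $2g(s)$ and
$dg_s(p)$. For $s\in C$ the map $dg_s$ is surjective and kills $s$, so it
remains surjective on the tangent space of the sphere. Therefore
$(p,s)\mapsto(2g(s),dg_s(p))$ is a submersion on $V\times\mathbb S$ along its
zero set, which is $\Lambda$. The implicit function theorem concludes.
\fin

\noindent\underline{\bf Proof of proposition \ref{carre} :}
Let $\F_W$ be the constant sheaf on $W$, extended by zero to $V\times V$, and
let $j:V\times V\to V\times\overline V$ be the inclusion. By lemma \ref{bord},
the restriction of $Rj_*\F_W$ to $V\times\mathbb S$ is the constant sheaf
$\F_\Lambda$. Pushing forward by the proper map $V\times\overline V\to V$, we
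obtain a distinguished triangle on $V$:
\begin{equation}\label{triangle}
Ra_!\F_W\longrightarrow Ra_*\F_W\longrightarrow R\lambda_*\F_\Lambda
\stackrel{+1}{\longrightarrow},
\end{equation}
where $\lambda(p,s)=p$. The involution $\iota(x,y)=(y,x)$ extends to
$V\times\overline V$ by $(p,u)\mapsto(p,-u)$, and so it acts on this triangle.
We now compute the stalk at $\xi$ of the Fourier--Sato transform of each term.

\medskip
\emph{First term.} We get the compactly supported cohomology of
$$\{(x,y)\in W:\ \re\xi(x)+\re\xi(y)\leq0\}.$$
This space contains $C^-\times C^-$ as a closed subset. The complement is the
disjoint union of two open sets, defined by $\re\xi(x)>0$ and by
$\re\xi(y)>0$. Project the first one to $x$. Its fibres have the form
$\{y\in C:\re\xi(y)\leq-c\}$ with $c>0$. As $C$ is a cone, such a fibre is the
product of a space with a closed half-line, so its compactly supported
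cohomology vanishes. The second open set is treated in the same way. By
restriction to $C^-\times C^-$ and the K\"unneth formula, the first term gives
$M\otimes M$, and $\iota$ acts on it by the exchange.

\medskip
\emph{Second term.} The sheaf $\F_W$ belongs to $\pD^{\leq2n+2}$, and
$a:V\times V\to V$ is affine. By theorem \ref{artin} and (\ref{annul}), the
second term has no cohomology in degrees greater than $2n+2+\kappa$.

\medskip
\emph{Third term.} As $\lambda$ is proper, we get the compactly supported
cohomology of
$$\Lambda^-=\{(p,s)\in\Lambda:\ \re\xi(p)\leq0\}.$$
Project it to $s$. If $s\notin Z^\circ$, the fibre is a closed half-space of
$T_sC$ and contributes nothing. Over $Z^\circ$ we have a complex vector bundle
of rank $n+1$. Hence $H^i_c(\Lambda^-)=H^{i-2n-2}(Z^\circ)$. Moreover $\iota$
acts trivially on this space, because $(p,s)\mapsto(p,-s)$ is part of the
action $(p,s)\mapsto(p,e^{i\theta}s)$ of a connected group on $\Lambda^-$.

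\medskip
The connecting homomorphism of (\ref{triangle}) is therefore a map
$\partial:H^k(Z^\circ)\to(M\otimes M)^{k+2n+3}$ which commutes with $\iota$. Its
kernel is a quotient of the cohomology of the second term in degree $k+2n+2$,
and its cokernel embeds in the cohomology of that term in degree $k+2n+3$. The
proposition follows.
\fin

A tensor square on which the exchange is trivial has to be very small:

\begin{lemm}\label{alg}
Let $M$ be a non-zero finite-dimensional graded vector space with top degree
$t$, and let $d\leq2t$. Suppose that the exchange is the identity on
$(M\otimes M)^j$ for all $j\geq d$. Then $\dim M^t=1$, $M^i=0$ for
$d-t\leq i<t$, and $(M\otimes M)^j=0$ for $d\leq j<2t$. If the characteristic
is not $2$, then $t$ is even.
\end{lemm}
\dem Take non-zero elements $u\in M^t$ and $v\in M^i$, with $i+t\geq d$. The
equality $u\otimes v=\pm v\otimes u$ forces $v$ to be a multiple of $u$. This
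gives the first two assertions. If $d\leq j<2t$, each summand of
$(M\otimes M)^j$ has a factor $M^i$ with $d-t\leq i<t$, hence vanishes. Finally
the exchange multiplies $u\otimes u$ by $(-1)^t$.
\fin

\begin{coro}\label{trou}
Suppose that $2z\geq\kappa$. Then $n-z$ is even, and for every field $\F$:
\begin{itemize}
\item $H^k(Z^\circ,\F)=0$ for $\kappa<k\leq2z$, and
$\dim H^{2z+1}(Z^\circ,\F)=1$;
\item for $i\geq n+1+\kappa-z$, the space $M^i$ has dimension $1$ if
$i=n+z+2$, and is zero otherwise.
\end{itemize}
\end{coro}
\dem The top non-zero cohomology group of $Z^\circ$ is
$H^{2z+1}(Z^\circ)=H^{2z}(Z)$. Since $2z+1>\kappa$, proposition \ref{carre}
shows that the top degree of $M\otimes M$ is $2z+2n+4$. So that of $M$ is
$t=n+z+2$. By the same proposition, lemma \ref{alg} applies with
$d=\kappa+2n+3$. It gives the assertions on $M$, and through $\partial$ those
on $Z^\circ$. For the parity, take $\F=\Q$.
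\fin

We can now pass to integral coefficients. The family of the spaces $Z^\circ$ is
topologically locally trivial over a dense Zariski open subset of $Y$
\cite{verdier}, so the first conclusion of the corollary holds on this subset
for all fields at once. The group $H^k(Z^\circ,\Z)\otimes\F_\ell$ embeds in
$H^k(Z^\circ,\F_\ell)$ for every prime $\ell$. Hence $H^k(Z^\circ,\Z)=0$ for
$\kappa<k\leq2z$. Consider the Gysin sequence
$$H^{k+1}(Z^\circ,\Z)\to H^k(Z,\Z)\stackrel{h}{\longrightarrow}
H^{k+2}(Z,\Z)\to H^{k+2}(Z^\circ,\Z).$$
It shows that $h$ is bijective for $\kappa\leq k<2z$ (for $k=2z-1$ its target
is zero). Lastly $H^{2z}(Z,\Z)$ is the free group on the $z$-dimensional
components of $Z$, and it has rank one by the corollary. We have obtained the
first two points of theorem \ref{main}, in the following more precise form.

\begin{theo}\label{entier}
If $2z\geq\kappa$, then $n-z$ is even, $H^{2z}(Z,\Z)=\Z$, and
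$h:H^k(Z,\Z)\to H^{k+2}(Z,\Z)$ is bijective for $\kappa\leq k<2z$.
\end{theo}

\begin{coro}\label{unique}
If $2z\geq\kappa$, then $Z$ has exactly one irreducible component $\Gamma$ of
dimension at least $\kappa/2$. The degree of any subvariety of $\Gamma$ of
dimension at least $\kappa/2$ is a multiple of $\deg\Gamma$.
\end{coro}
\dem Let $\Gamma$ be the component of dimension $z$, and let
$\kappa/2\leq w\leq z$. The group $H^{2w}(Z,\Z)$ is generated by a class
$\alpha$ such that $h^{z-w}\alpha$ takes the value $1$ on $\Gamma$. So
$h^w=(\deg\Gamma)\alpha$, which gives the assertion on degrees. Suppose that
$Z$ had another component, of dimension $w$. The class of a general point of
this component would be a non-zero element of $H^{2w}(Z,\Z)$ vanishing on
$\Gamma$. But no non-zero multiple of $\alpha$ vanishes on $\Gamma$.
\fin

\rem Proposition \ref{carre} and its proof remain valid for $\xi=0$, with
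$\kappa=N+1$ and $Z=X$. Then $M=H^*_c(C)$, and lemma \ref{alg} gives
$H^i_c(C)=0$ for $N+2\leq i<2n+2$, over every field. By Poincar\'e duality
$H_i(C,\Z)=0$ for $0<i\leq2n-N$, and the Gysin sequence gives back theorem
\ref{bl} for $X$. The Barth--Larsen theorem is thus the case of the zero
linear form.

\section{The hyperplane section and its neighbours}

The purpose of this section is to prove the last two points of theorem
\ref{main}. We assume that $2z\geq\kappa$ and take rational coefficients. The
third point amounts to identifying $M$.

\begin{prop}\label{betti}
For $k\geq n$, we have $\dim M^{k+2}=b_k(X\cap H)-b_{k+2}(X)$.
\end{prop}
\dem Let $L$ be the total space of $\mathcal O_X(-1)$ and $L^-\subset L$ the
closed subset where $\re\xi\leq0$. Its fibres over $X$ are complex lines above
$X\cap H$, and closed half-planes elsewhere. So
$H^i_c(L^-)=H^{i-2}(X\cap H)$. Since $C^-$ is the complement of the zero
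section in $L^-$, there is an exact sequence
$$\cdots\to M^i\to H^{i-2}(X\cap H)\to H^i(X)\to M^{i+1}\to\cdots$$
The composite $H^{i-2}(X)=H^i_c(L)\to H^i_c(L^-)\to H^i(X)$ is multiplication
by $-h$. By the hard Lefschetz theorem it is surjective for $i\geq n+1$. Hence
the sequence breaks into short exact sequences for $i\geq n+2$.
\fin

By lemma \ref{span}, $n-1+\kappa-z\geq n$. The third point of theorem
\ref{main} therefore follows from this proposition and corollary \ref{trou}.
Here is what the theorem says about the most singular hyperplane sections.

\begin{coro}
The hyperplanes $H$ such that $X\cap H$ is not reduced form a set of
codimension at least $2n-1$. In an irreducible family of non-normal hyperplane
sections of codimension at most $2n-4$, the general member is reduced and has
exactly two irreducible components.
\end{coro}
\dem For a non-reduced section $z=n-1$, so $n-z$ is odd and $\kappa>2z$. For a
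reduced non-normal section $z=n-2$, by Serre's criterion. If moreover
$\kappa\leq2n-4$, then $b_{2n-2}(X\cap H)=b_{2n}(X)+1=2$.
\fin

For the fourth point I use the following result, applied to the map
$\pi:\mathcal N\to\p V^*$, for which $h$ is relatively ample. Let $P_a$ be the
$a$-th perverse cohomology sheaf of $R\pi_*\Q[N-1]$.

\begin{theo}[\cite{bbd}, 6.2.5 and 6.2.10]
There is an isomorphism $R\pi_*\Q[N-1]\simeq\bigoplus_aP_a[-a]$, and
$h^a:P_{-a}\to P_a$ is an isomorphism for every $a\geq0$.
\end{theo}

\begin{prop}\label{saut}
Let $H'$ be a hyperplane close enough to $H$, with contact locus $Z'$. If
$\dim Z'\geq\kappa/2$, then $\dim Z'=z$.
\end{prop}
\dem Set $w=\lceil\kappa/2\rceil$ and $j=z-w$. Fix a decomposition as above. It
identifies $R^k\pi_*\Q$ with the sum of the sheaves $\mathcal H^d(P_a)$ for
$d+a=k-N+1$. Since $H^{2z}(Z)\neq0$, there are $a$ and $d$ with $d+a=2z-N+1$,
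and a section $\omega$ of $\mathcal H^d(P_a)$ near $H$ whose germ at $H$ is not
zero. As $P_a$ is perverse and $H$ is general in $Y$, we have
$d\leq-\dim Y=\kappa-N$. So $a\geq2z-\kappa+1>j$.

Consider the morphism
$$\sigma=h^{a-j}\circ(h^a)^{-1}:P_a\longrightarrow P_{a-2j}.$$
It satisfies $h^j\circ\sigma=\mathrm{Id}$. Thus $\sigma(\omega)$ is a section
of $\mathcal H^d(P_{a-2j})\subset R^{2w}\pi_*\Q$ whose germ at $H$ is not zero.
By theorem \ref{entier}, $H^{2w}(Z)=\Q h^w$. Hence $\sigma(\omega)=ch^w$ in a
neighbourhood of $H$, with $c\neq0$.

If $H'$ lies in this neighbourhood and $\dim Z'\geq w$, then $h^w$ is not zero
on $Z'$. So the germ of $\omega$ at $H'$ is not zero, and $H^{2z}(Z')\neq0$.
This proves $\dim Z'\geq z$. The opposite inequality holds by semicontinuity.
\fin

Theorem \ref{main} is now proved.

\medskip
\rem The Severi varieties show that there is little room for improvement. Take
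for $Y$ the dual of the secant variety. Then $Z$ is a smooth quadric of
dimension $1$, $2$, $4$ or $8$, and $\kappa=z+2$.
\begin{itemize}
\item For the Veronese surface, $\kappa=2z+1$ and $n-z$ is odd. So the
hypothesis of the second point is sharp.
\item For the Grassmannian $G(2,6)$, we have $n-1+\kappa-z=9$, while
$b_8(X\cap H)=3$ and $b_{10}(X)=2$. So the range in the third point is sharp.
\item For the three even-dimensional quadrics, the first point fails in degree
$\kappa-2$. I do not know whether it always holds in degree $\kappa-1$.
\end{itemize}

\section{The secant case}

Let $S$ be the secant variety of $X$ and $\delta=2n+1-\dim S$ the secant
defect. Suppose that $S\neq\p^N$ and $\delta\geq2$, and take $Y=S^*$. By
Terracini's lemma, $H$ is then a general hyperplane among those tangent to $X$
at two general points. When $X$ is a Scorza variety, $Z$ is the quadric of rank
one elements in a Jordan subalgebra of rank two, denoted $Q_P$ in
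\cite{chaput}. In general, set
$$\gamma=(\kappa+\delta-2)/2.$$

\begin{theo}\label{secant}
With this notation:
\begin{enumerate}
\item $\gamma$ is an integer, $\dim Z=\gamma$, and $n-\gamma$ is even.
\item $Z$ has a single component $\Gamma$ of dimension greater than
$\gamma-\lfloor\delta/2\rfloor$, and $H^k(Z,\Z)\simeq H^k(\p^\gamma,\Z)$ for
$k\geq2\gamma-\delta+2$.
\item Outside a closed subset of codimension at least $\lfloor\delta/2\rfloor$
in $\Gamma$, the scheme $Z$ is smooth along $\Gamma$. At such points $X\cap H$
has an ordinary double point transversally to $\Gamma$.
\item The hyperplanes of $S^*$ whose contact locus with $X$ has dimension
greater than $\gamma$ form a subset of codimension at least $\delta-1$ in
$S^*$.
\end{enumerate}
\end{theo}

The idea is to find a complete variety of dimension $\delta$ in the smooth part
of $Z$. By theorem \ref{main}, it will have to meet every subvariety of
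$\Gamma$ of small codimension.

Let $TC=\{(x,p):x\in C,\ p\in T_xC\}$, and let $\tau:TC\to\widehat S$ be the
second projection. By generic smoothness, there is a dense open subset $U$ of
the smooth locus of $\widehat S-\widehat X$ over which both $\tau$ and
$a:C\times C\to\widehat S$ are submersions. Since $H$ is general in $S^*$, we
can choose $p\in U$ so that $([p],H)$ is a general point of the conormal
variety of $S$. By the biduality theorem and Katz's dimension formula (see
\cite{tevelev}), the critical locus of $\xi_{|\widehat S}$ near $p$ is then a
linear space of dimension $\kappa$, equal to the kernel of the Hessian. This
Hessian has therefore rank
\begin{equation}\label{rang}
\dim\widehat S-\kappa=2(n-\gamma).
\end{equation}
Let $A=\{(x,y)\in C\times C:x+y=p\}$. The entry locus $E\subset X$ is the
closure of the set of all $[x]$ for $(x,y)\in A$.

\begin{lemm}\label{entree}
The number $\gamma$ is an integer, $\dim E=\delta$, and the scheme $Z$ is
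smooth of dimension $\gamma$ at every point of $E$.
\end{lemm}
\dem As $p\notin\widehat X$, the set $A$ is closed in $V\times V$. It is smooth
of pure dimension $\delta$. The map $(x,y)\mapsto[x]$ has finite fibres on $A$,
because no line through $[p]$ is contained in $X$. So $\dim E=\delta$. By lemma
\ref{bord}, if $(x,y)$ tends to infinity in $A$ and $[x]$ tends to $[s]$, then
$p\in T_sC$. Every point of $E$ is thus either the image of a point of $A$, or
such a limit $[s]$.

For $[x]\in Z$, let $t(x)$ be the dimension of the Zariski tangent space of
$Z$. The Hessian of $\xi_{|C}$ at $x$ has rank $n-t(x)$.

\medskip
\emph{Let us first show that if $p\in T_sC$, then $[s]\in Z$ and
$t(s)=\gamma$.} Let $\psi:(\C^{n+1},0)\to(C,s)$ be a local parametrization, and
put $\varphi=\xi\circ\psi$. Write $p=d\psi_0(u_0)$. The map
$$\Psi(w,u,\varepsilon)=
\frac{\psi(w+\varepsilon u)-\psi(w-\varepsilon u)}{2\varepsilon}$$
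is holomorphic near $(0,u_0,0)$, even in $\varepsilon$, and takes its values in
$\widehat S$. For $\varepsilon=0$ it is the submersion $\tau$. We have
$$\xi\circ\Psi=d\varphi_w(u)+\frac{\varepsilon^2}{6}\,d^3\varphi_w(u,u,u)
+O(\varepsilon^4).$$
Since $p$ is a critical point of $\xi_{|\widehat S}$, we get $d\varphi_0=0$,
that is $[s]\in Z$. We also get that $u_0$ belongs to $K=\ker d^2\varphi_0$.

For any $u\in K$ close to $u_0$, the point $(0,u)$ is critical for
$\xi\circ\tau$. Since $\tau$ is a submersion, $\Psi(0,u,0)$ is critical for
$\xi_{|\widehat S}$. The Hessian of $\xi\circ\Psi$ at $(0,u,0)$ is then the
pull-back of the Hessian of $\xi_{|\widehat S}$. As
$\partial\Psi/\partial\varepsilon$ vanishes at this point, we deduce that
$d^3\varphi_0(u,u,u)=0$. So the cubic form $d^3\varphi_0$ vanishes identically
on $K$.

Now the Hessian of $\xi\circ\tau$ at $(0,u_0)$ is
$$\begin{pmatrix}d^3\varphi_0(u_0,\cdot,\cdot)&d^2\varphi_0\\
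d^2\varphi_0&0\end{pmatrix}.$$
A vector $(v,v')$ is in its kernel when $v\in K$ and
$d^2\varphi_0(v',\cdot)=-d^3\varphi_0(u_0,v,\cdot)$. For each $v\in K$ the
right-hand side vanishes on $K$, so this equation can be solved for $v'$. The
kernel has therefore dimension $2\dim K$, and the rank is $2(n-t(s))$. By
(\ref{rang}), $t(s)=\gamma$.

\medskip
\emph{Now let $(x,y)\in A$.} Since $a$ is a submersion at this point, the
critical locus of $\xi(x)+\xi(y)$ on $C\times C$ is, near $(x,y)$, the inverse
image of the critical locus of $\xi_{|\widehat S}$. It has dimension
$\kappa+\delta=2\gamma+2$, and the Hessian has rank $2(n-\gamma)$. So $[x]$ and
$[y]$ belong to $Z$, and
\begin{equation}\label{somme}
\dim_{[x]}Z+\dim_{[y]}Z=2\gamma=t(x)+t(y).
\end{equation}
The functions $t(x)$ and $t(y)$ are upper semicontinuous on $A$ and their sum
is constant, so they are locally constant. Each connected component of $A$ is
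an affine variety of positive dimension, hence unbounded. Let $(x,y)$ tend to
infinity in it, in such a way that $[x]$ converges. Then $[x]$ and $[y]$ tend
to the same point $[s]$, where $t(s)=\gamma$. This gives $t(x)\leq\gamma$ and
$t(y)\leq\gamma$. With (\ref{somme}), we conclude that $Z$ is smooth of
dimension $\gamma$ at $[x]$.

Finally, at a limit point $[s]$ we have $\dim_{[s]}Z\geq\gamma=t(s)$, so $Z$ is
smooth of dimension $\gamma$ there too.
\fin

\noindent\underline{\bf Proof of theorem \ref{secant} :}
Let $\Gamma_0\subset Z$ be the open subset where the scheme $Z$ is smooth of
dimension $\gamma$. It contains $E$. So $Z$ has a component of dimension
$\gamma$, and $2\gamma=\kappa+\delta-2\geq\kappa$. By corollary \ref{unique},
this is the only component $\Gamma$ of dimension at least $\kappa/2$. In
particular $z=\gamma$ and $\Gamma_0\subset\Gamma$. The first two points now
follow from theorem \ref{entier}.

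Suppose that $\Gamma-\Gamma_0$ contains an irreducible closed subvariety $B$ of
codimension $j<\lfloor\delta/2\rfloor$ in $\Gamma$. Then
$2\gamma-2j\geq\kappa$, so $H^{2\gamma-2j}(Z,\Q)=\Q h^{\gamma-j}$. Choose a
$j$-dimensional closed subvariety $E'$ of $E$. It is compact and lies in the
manifold $\Gamma_0$, so it has a class in $H^{2\gamma-2j}_c(\Gamma_0,\Q)$. Let
$e$ be the image of this class in $H^{2\gamma-2j}(Z,\Q)$. The value of $h^je$
on $\Gamma$ is $\deg E'>0$, hence $e$ is a non-zero multiple of $h^{\gamma-j}$.
But $e$ restricts to zero on $B$, which does not meet $\Gamma_0$, whereas
$h^{\gamma-j}$ does not. This contradiction proves the third point.

Lastly, let $Y'\subset S^*$ be irreducible of codimension at most $\delta-2$ in
$S^*$. Its codimension $\kappa'$ in $\p V^*$ is at most $2\gamma$. Let $z'$ be
the dimension of the contact locus of a general member of $Y'$. By
semicontinuity $z'\geq\gamma$, so proposition \ref{saut} applies to $Y'$. Any
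member of $Y'$ is a limit of hyperplanes whose contact locus has dimension
$\gamma\geq\kappa'/2$. Hence $z'=\gamma$, which is the fourth point.
\fin

\rem For a $k$-Scorza variety of Hermitian matrices over a composition algebra
of dimension $\delta$, we have $\gamma=\delta$ and $n-\gamma=(k-1)\delta$. This
number can be odd only for symmetric matrices, that is for $\delta=1$. So the
hypothesis $\delta\geq2$ cannot be removed from the first point.

\end{document}
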